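\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=3.5cm, bottom=3.5cm, left=3cm, right=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{criterion}{Criterion}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\H{\mathbb H}
\def\q{\mathbf q}
\def\m{\mathbf m}
\def\v{\mathbf v}
\def\b{\mathbf b}
\def\one{\mathbf 1}
\def\bxi{\boldsymbol\xi}
\def\K{\mathcal K}
\def\eps{\varepsilon}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ctn}{ctn}

\title[Geodesic central configurations]{The Albouy--Moeckel conjecture and the geodesic central configurations of the curved $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
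We solve, for any number of bodies, the inverse problem for central configurations that lie on a geodesic of a space of constant curvature. The problem depends on certain Pfaffians, whose nonvanishing Moulton used in 1910 and which Albouy and Moeckel conjectured to be always positive. We prove this conjecture for every $N$ and every completely monotone force law, with an explicit lower bound. In Euclidean space it follows that each collinear configuration is central for exactly a one-parameter family of normalized real masses. We obtain the corresponding statements on hyperbolic spheres and on spheres. We then determine all equilibria on a great circle: a configuration is an equilibrium for some positive masses if and only if the bodies alternate with their antipodes, so $N$ must be odd, and the masses are unique up to a factor. Finally we show that, for every $N$ and generic masses, the sphere carries only finitely many geodesic central configurations of a given size.
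\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two questions can be asked about the equations of central configurations. The direct problem prescribes the masses and seeks the positions. The inverse problem prescribes the positions and seeks the masses. Moulton considered both for $N$ bodies on a line, \cite{Moulton}. His answer to the first, one configuration for each ordering, is a classical theorem. His answer to the second depended on a statement about determinants that was left without a valid proof. In this paper we prove that statement and apply it in spaces of constant curvature.

\subsection{Motivation}

Diacu, Stoica, and Zhu defined central configurations in $\S^3$ and $\H^3$, \cite{DSZ}. They proved Moulton's count in $\H^3$ and showed that it breaks down in $\S^3$ already for two bodies. The sphere also has \emph{special} central configurations, in which all forces cancel. These authors asked whether given masses have finitely many special central configurations, and finitely many ordinary ones of each size. On the sphere the convexity behind Moulton's count is lost, so these questions are nontrivial even for bodies on one great circle.

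The equations remain linear in the masses, however, and on a geodesic their matrix is antisymmetric. Once its rank is known at every configuration, all geodesic central configurations can be written down. For bodies at the points $\xi_1<\dots<\xi_N$ of a line, attracting each other with a force proportional to the power $-p$ of the distance, the basic question is whether
\begin{equation}\label{question}
\Pf\left(\frac1{(\xi_j-\xi_i)^p}\right)_{1\le i<j\le N}>0\qquad\text{for all even }N.
\end{equation}
The Newtonian case is $p=2$, and we will see that this case also governs the sphere.

\subsection{Brief history}

For the nonvanishing of \eqref{question} Moulton relied on a note by Buchanan, \cite{Buchanan}. Albouy and Moeckel found the argument to be incorrect, \cite{AM}. They reduced the inverse problem to the nonvanishing of \eqref{question} and of its bordered versions, settled it for $N\le6$, partly by computer, and conjectured the result for all $N$. Xie gave an analytic treatment of small $N$, \cite{Xie}. Ferrario proved positivity for $N\le 6$ and every homogeneity, and by computer for $N\le10$ in the Newtonian case, \cite{Ferrario}. To our knowledge, the conjecture has remained open beyond these cases.

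On the sphere, the equilibria of three bodies are known, \cite{DSCZ}. Yu and Zhu proved that a regular polygon on a great circle is an equilibrium exactly when $N$ is odd and the masses are equal, \cite{YZ}. Zhu extended Moulton's count to small configurations near a pole, and asked whether the number of ordinary central configurations of a given size is finite for almost all masses, \cite{Zhu}.

\subsection{Our goal}

We prove the following statements for every $N\ge2$.
\begin{enumerate}
\item The Pfaffian \eqref{question} and its bordered versions are positive. This holds for every force law that is a positive superposition of exponentials (Theorem \ref{main}).
\item The conjecture of Albouy and Moeckel is true for every $p>0$ (Theorem \ref{flat}), and the inverse problem has an equally complete solution in $\H^3$ and $\S^3$ (Theorems \ref{hyp} and \ref{sph}).
\item The equilibria on a great circle are exactly the configurations in which bodies and antipodes alternate, with masses given by an explicit formula (Theorem \ref{equil}).
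\item For generic masses, both finiteness questions of \cite{DSZ} have a positive answer among the geodesic configurations of $\S^3$ (Theorem \ref{finite}).
\end{enumerate}
We do not settle the finiteness questions for configurations that do not lie on a geodesic.

The proof of (1) writes the force law as a matrix coefficient of the exponential of a tridiagonal matrix. The Pfaffian then becomes a matrix coefficient of a product of nonnegative matrices. The ingredients are classical: Wick's formula for fermions, the Jordan--Wigner description of a fermionic chain, \cite{JW}, and the total positivity of birth and death processes found by Karlin and McGregor, \cite{KM}. Positive Pfaffians of a related kind count nonintersecting paths, \cite{Stembridge}, and give the boundary correlations of planar Ising models, \cite{GBK}. Our contribution is to recognize the Pfaffians of celestial mechanics as objects of this type. We prove the facts we need about them directly.

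\subsection{Summary and organization}

In Section \ref{sec:eq} we put the equations of geodesic central configurations in matrix form. In Section \ref{sec:pf} we prove the positivity theorem. Section \ref{sec:inv} solves the inverse problem in the three geometries. Section \ref{sec:special} classifies the special central configurations on great circles, and Section \ref{sec:fin} treats finiteness. Section \ref{sec:ex} contains examples, and Section \ref{sec:con} some open questions.

\section{Geodesic central configurations}\label{sec:eq}

In this section we recall the definitions of \cite{DSZ} and restrict them to a geodesic.

The bodies have masses $m_i$ and positions $\q_i=(x_i,y_i,z_i,w_i)^T$, $i=\overline{1,N}$, on the unit sphere $\S^3\subset\R^4$ or the unit hyperbolic sphere $\H^3\subset\R^{3,1}$. We write $\sn$ and $\ctn$ for $\sin$ and $\cot$ in $\S^3$, and for $\sinh$ and $\coth$ in $\H^3$. The force function and the moment of inertia are
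\[
U=\sum_{i<j}m_im_j\ctn d_{ij},\qquad I=\sum_{i=1}^Nm_i(x_i^2+y_i^2),
\]
where $d_{ij}$ is the distance between $\q_i$ and $\q_j$. A configuration is nonsingular if no two bodies coincide and, in $\S^3$, no two are antipodal.

\begin{definition}
A nonsingular configuration is central if, for some $\lambda\in\R$,
\[
\nabla_{\q_i}U=\lambda\nabla_{\q_i}I,\qquad i=\overline{1,N}.
\]
It is special, or an equilibrium, if $\nabla_{\q_i}U=0$ for all $i$, and ordinary otherwise. It is geodesic if all bodies lie on one geodesic.
\end{definition}

Special central configurations exist only in $\S^3$ and are counted modulo $SO(4)$. Ordinary ones are counted modulo $SO(2)\times SO(2)$ in $\S^3$ and modulo $SO(2)\times SO(1,1)$ in $\H^3$. By the reduction results of \cite{DSZ}, every geodesic central configuration is equivalent to one of the form
\begin{equation}\label{param}
\q_i=(\sin\theta_i,0,\cos\theta_i,0)^T\quad\text{or}\quad \q_i=(\sinh\theta_i,0,0,\cosh\theta_i)^T.
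\end{equation}

\begin{criterion}\label{crit}
A nonsingular configuration \eqref{param} is central for the masses $\m=(m_1,\dots,m_N)^T$, with multiplier $\lambda$, if and only if
\begin{equation}\label{cc}
\sum_{j=1}^NA_{ij}m_j=\lambda\sn2\theta_i,\qquad i=\overline{1,N},
\end{equation}
where $A_{ii}=0$ and $A_{ij}=\sn(\theta_j-\theta_i)/|\sn(\theta_j-\theta_i)|^3$ for $i\ne j$. It is special if and only if $A\m=0$.
\end{criterion}

\begin{proof}
The vectors $\nabla_{\q_i}U$ and $\nabla_{\q_i}I$ are tangent to the geodesic. Their components are $\partial U/\partial\theta_i=m_i\sum_jA_{ij}m_j$ and $\partial I/\partial\theta_i=m_i\sn2\theta_i$.
\end{proof}

In Euclidean space, for bodies at $\xi_1<\dots<\xi_N$, the corresponding equations are
\begin{equation}\label{ccflat}
\sum_{j=1}^NA_{ij}m_j=-\lambda(\xi_i-c),\qquad A_{ij}=\frac{\xi_j-\xi_i}{|\xi_j-\xi_i|^{p+1}}\ \ (i\ne j),\quad A_{ii}=0,
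\end{equation}
where $c$ is the centre of the configuration. As in \cite{Moulton} and \cite{AM}, the inverse problem asks for all \emph{real} solutions $\m$ of \eqref{cc} or \eqref{ccflat}. The positive masses are then the part of this affine set that lies in the positive orthant.

\section{Positivity of the Pfaffians}\label{sec:pf}

In this section we prove the result on which the rest of the paper depends.

\subsection{Statement}

Let $s_0\in\R$. We say that a function $f$ is \emph{of class} $s_0$ if
\[
f(t)=\int_{[s_0,\infty)}e^{-st}\,d\mu(s)<\infty\qquad\text{for all }t>0,
\]
with $\mu$ a nonzero positive measure. By Bernstein's theorem, the functions of class $0$ are the nonzero completely monotone functions. We will use the formulas
\begin{equation}\label{laplace}
\frac1{t^p}=\frac1{\Gamma(p)}\int_0^\infty e^{-st}s^{p-1}ds,\qquad \frac1{\sinh^2t}=4\sum_{k=1}^\infty ke^{-2kt}.
\end{equation}
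They show that $t^{-p}$ is of class $0$ for $p>0$ and that $\sinh^{-2}t$ is of class $2$.

Given $\xi_1<\dots<\xi_N$, let $A$ be the antisymmetric matrix with $A_{ij}=f(\xi_j-\xi_i)$ for $i<j$. Denote by $\eps_1,\dots,\eps_N$ the standard basis of $\R^N$ and put $\omega=\sum_{i<j}A_{ij}\,\eps_i\wedge\eps_j$.

\begin{definition}
If $N=2k+r$ with $k,r\ge0$, and $\b_1,\dots,\b_r\in\R^N$, the bordered Pfaffian $P_N(\b_1,\dots,\b_r)$ is defined by
\[
\frac{\omega^k}{k!}\wedge\b_1\wedge\dots\wedge\b_r=P_N(\b_1,\dots,\b_r)\,\eps_1\wedge\dots\wedge\eps_N.
\]
For $r>N$ we set $P_N=0$.
\end{definition}

Thus $P_N=\Pf A$ for $r=0$, and $P_N=\det(\b_1,\dots,\b_N)$ for $r=N$. We write $\bxi=(\xi_1,\dots,\xi_N)^T$, $\one=(1,\dots,1)^T$, and $e^{s\bxi}=(e^{s\xi_1},\dots,e^{s\xi_N})^T$. Empty products and determinants equal $1$.

\begin{theorem}\label{main}
Let $f$ be of class $s_0$, let $\xi_1<\dots<\xi_N$ with $N=2k+r$, and let $s_1<\dots<s_r\le s_0$. Then
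\begin{equation}\label{bound}
P_N(e^{s_1\bxi},\dots,e^{s_r\bxi})\ \ge\ \prod_{l=1}^kf(\xi_{2l}-\xi_{2l-1})\cdot\det\big(e^{s_a\xi_{2k+j}}\big)_{a,j=1}^r\ >\ 0.
\end{equation}
In particular, for even $N$,
\[
\Pf A\ \ge\ f(\xi_2-\xi_1)f(\xi_4-\xi_3)\cdots f(\xi_N-\xi_{N-1})>0.
\]
\end{theorem}

The determinant in \eqref{bound} is a generalized Vandermonde determinant, whose positivity for increasing $s_a$ and $\xi_j$ is classical. So only the first inequality needs a proof.

\subsection{An invariant cone}

In this subsection and the next we assume that $\mu$ has finite support, with $d$ atoms. Let $V=L^2(\mu)$, a real inner product space of dimension $d$. Let $J$ be the operator of multiplication by $s$, and $u\in V$ the constant function $1$. Then $J$ is symmetric and
\begin{equation}\label{coef}
f(t)=\langle u,e^{-tJ}u\rangle.
\end{equation}

Apply the Gram--Schmidt process to $1,-s,(-s)^2,\dots,(-s)^{d-1}$. We obtain an orthonormal basis $u_1,\dots,u_d$ of $V$, in which $u_n$ is a polynomial in $-s$ of degree $n-1$ with leading coefficient $c_n>0$. The vector $Ju_n$ lies in the span of $u_1,\dots,u_{n+1}$, so the symmetric matrix of $J$ is tridiagonal. Comparing leading coefficients, we get
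\begin{equation}\label{jacobi}
\langle u_{n+1},Ju_n\rangle=-c_n/c_{n+1}<0,\qquad u=\|u\|\,u_1.
\end{equation}

The exterior algebra $\Lambda V$ has the orthonormal basis
\begin{equation}\label{basis}
u_{n_1}\wedge\dots\wedge u_{n_r},\qquad 1\le n_1<\dots<n_r\le d,\quad 0\le r\le d.
\end{equation}
We denote the element with $r=0$ by $\Omega$. Let $\K$ be the cone of nonnegative combinations of the vectors \eqref{basis}. Any two elements of $\K$ have a nonnegative inner product. Define symmetric operators $T(t)$ and $X$ on $\Lambda V$ by
\[
T(t)(\phi_1\wedge\dots\wedge\phi_r)=e^{-tJ}\phi_1\wedge\dots\wedge e^{-tJ}\phi_r,\qquad X\Phi=u\wedge\Phi+\iota_u\Phi,
\]
where $T(t)\Omega=\Omega$ and the contraction $\iota_u$ is the adjoint of $\Phi\mapsto u\wedge\Phi$.

\begin{lemma}\label{cone}
The operators $X$ and $T(t)$, $t\ge0$, map $\K$ into itself.
\end{lemma}

\begin{proof}
The operator $X/\|u\|$ removes the factor $u_1$ from a vector \eqref{basis} if it is present and inserts it otherwise. This factor stands in the first position, so no sign appears.

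We have $T(t)=e^{tL}$, where $L$ is the derivation of $\Lambda V$ that extends $-J$. Apart from its diagonal terms, $L$ acts on a vector \eqref{basis} by replacing one index $n_a$ with $n_a\pm1$. The coefficient is positive by \eqref{jacobi}. If the new index is already present, the term vanishes. If not, the indices are still increasing, so again no sign appears. Hence the off-diagonal entries of $L$ are nonnegative. For large $C$ all entries of $L+C\,\mathrm{Id}$ are nonnegative, and so are those of $e^{tL}=e^{-Ct}e^{t(L+C\,\mathrm{Id})}$.
\end{proof}

\subsection{Pfaffians as matrix coefficients}

Put $\Psi_0=\Omega$ and
\[
\Psi_n=\Psi(\xi_1,\dots,\xi_n)=X\,T(\xi_n-\xi_{n-1})\,X\cdots X\,T(\xi_2-\xi_1)\,X\,\Omega.
\]
By Lemma \ref{cone}, $\Psi_n\in\K$. The next lemma is a form of Wick's formula. In it, $P_n$ refers to the points $\xi_1,\dots,\xi_n$.

\begin{lemma}\label{wick}
Let $r\equiv n\pmod 2$ and $\phi_1,\dots,\phi_r\in V$. Define $\b_a\in\R^n$ by
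\[
b_{aj}=\langle\phi_a,e^{-(\xi_n-\xi_j)J}u\rangle,\qquad j=\overline{1,n}.
\]
Then $\langle\phi_r\wedge\dots\wedge\phi_1,\Psi_n\rangle=P_n(\b_1,\dots,\b_r)$.
\end{lemma}

\begin{proof}
Both sides vanish for $r>n$, and both equal $1$ for $r=n=0$. Let $n\ge1$ and $r\le n$, and assume the lemma for $n-1$.

Write $\b_a=\b_a'+b_{an}\eps_n$ and $\omega=\omega'+\boldsymbol\alpha\wedge\eps_n$, where the primed objects do not involve $\eps_n$ and $\boldsymbol\alpha=\sum_{j<n}f(\xi_n-\xi_j)\eps_j$. Moving $\eps_n$ to the last position in the definition of $P_n$, we obtain
\begin{equation}\label{rec}
P_n(\b_1,\dots,\b_r)=\sum_{a=1}^r(-1)^{r-a}b_{an}P_{n-1}(\b_1',\dots,\widehat{\b_a'},\dots,\b_r')+P_{n-1}(\b_1',\dots,\b_r',\boldsymbol\alpha),
\end{equation}
where the hat marks an omitted vector.

On the other hand, $\Psi_n=X\Psi'$, where $\Psi'=T(\xi_n-\xi_{n-1})\Psi_{n-1}$ for $n>1$ and $\Psi'=\Omega$ for $n=1$. Since $X$ is symmetric,
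\begin{align*}
\langle\phi_r\wedge\dots\wedge\phi_1,\Psi_n\rangle={}&\sum_{a=1}^r(-1)^{r-a}\langle\phi_a,u\rangle\,\langle\phi_r\wedge\dots\wedge\widehat{\phi_a}\wedge\dots\wedge\phi_1,\Psi'\rangle\\
&+\langle u\wedge\phi_r\wedge\dots\wedge\phi_1,\Psi'\rangle.
\end{align*}
Move $T(\xi_n-\xi_{n-1})$ to the left side of each inner product and apply the induction hypothesis. The vector attached to $\phi_a$ is then $\b_a'$, and by \eqref{coef} the vector attached to $u$ is $\boldsymbol\alpha$. As $\langle\phi_a,u\rangle=b_{an}$, we recover the right side of \eqref{rec}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Suppose first that $\mu$ has finite support and that $s_1,\dots,s_r$ are its $r$ smallest atoms. Let $\phi_a\in V$ be the indicator function of $s_a$ divided by $\mu(\{s_a\})$. Then
\[
J\phi_a=s_a\phi_a,\qquad\langle\phi_a,e^{-tJ}u\rangle=e^{-s_at}.
\]
Put $\Phi=\phi_r\wedge\dots\wedge\phi_1$, with $\Phi=\Omega$ if $r=0$.

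We claim that $\Phi\in\K$. The eigenvalues of $T(1)$ on $\Lambda^rV$ are the numbers $e^{-(\sigma_1+\dots+\sigma_r)}$, where $\sigma_1<\dots<\sigma_r$ are atoms of $\mu$. The largest of them is simple and has the eigenvector $\Phi$. By Lemma \ref{cone}, the matrix of $T(1)$ is nonnegative, so the Perron--Frobenius theorem provides a nonnegative eigenvector for this eigenvalue. Hence $\Phi$ or $-\Phi$ belongs to $\K$. Lemma \ref{wick}, applied to the last $r$ points, gives
\begin{equation}\label{last}
\langle\Phi,\Psi(\xi_{2k+1},\dots,\xi_N)\rangle=\det\big(e^{-s_a(\xi_N-\xi_{2k+j})}\big)_{a,j=1}^r>0.
\end{equation}
The vector $\Psi(\xi_{2k+1},\dots,\xi_N)$ lies in $\K$, so the claim follows.

Next notice that, for $t>0$,
\[
X\,T(t)\,X\,\Omega=f(t)\,\Omega+u\wedge e^{-tJ}u.
\]
The left side lies in $\K$ and the two terms on the right have different degrees, so each of them lies in $\K$. Put $F=\prod_{l=1}^kf(\xi_{2l}-\xi_{2l-1})$. Using this identity $k$ times, together with Lemma \ref{cone} and $T(t)\Omega=\Omega$, we find that $\Psi_{2k}-F\Omega\in\K$. Applying the operators that correspond to the remaining $r$ points, we obtain
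\[
\Psi_N-F\,\Psi(\xi_{2k+1},\dots,\xi_N)\in\K.
\]
The inner product of this vector with $\Phi$ is nonnegative. By Lemma \ref{wick} and \eqref{last}, this means that
\[
P_N\big(e^{-s_1\xi_N}e^{s_1\bxi},\dots,e^{-s_r\xi_N}e^{s_r\bxi}\big)\ge F\det\big(e^{-s_a(\xi_N-\xi_{2k+j})}\big)_{a,j=1}^r.
\]
Multiplication by $e^{(s_1+\dots+s_r)\xi_N}$ yields \eqref{bound}.

Now let $\mu$ be arbitrary. By truncating it and taking Riemann sums, we find nonzero positive measures $\mu_n$, with finite support in $[s_0,\infty)$, whose Laplace transforms converge to $f$ at the finitely many points $\xi_j-\xi_i$, $i<j$. Add to $\mu_n$ an atom of weight $1/n$ at each of $s_1,\dots,s_r$. Since $s_r\le s_0$, these are the $r$ smallest atoms of the new measure, and the convergence is not affected. So the first inequality in \eqref{bound} holds for each of these measures. Both of its sides are polynomials in the values $f(\xi_j-\xi_i)$, and we can pass to the limit. \qed

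\begin{remark}
For $f(t)=e^{-st}$ and $r=0$ we have $d=1$, the term $u\wedge e^{-tJ}u$ vanishes, and equality holds. The bound is therefore sharp within the class.
\end{remark}

\subsection{The rank of the force matrix}

For odd $N$, let $Z_i$ be the Pfaffian of the matrix obtained from $A$ by deleting row $i$ and column $i$, and put
\[
\v=(Z_1,-Z_2,Z_3,\dots,-Z_{N-1},Z_N)^T.
\]

\begin{corollary}\label{rank}
Let $f$ be of class $s_0\ge0$ and $N\ge2$.
\begin{enumerate}
\item If $N$ is even, then $A$ is invertible and $\one^TA^{-1}\bxi<0$.
\item If $N$ is odd, then all $Z_i$ are positive, the kernel of $A$ is $\R\v$, and its range is $\v^\perp$. Moreover, $\v\cdot e^{s\bxi}>0$ for every $s\le s_0$. In particular, $\v\cdot\one>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $N$ be even. Then $\det A=(\Pf A)^2>0$. Take $r=2$, $s_1=-\delta$, and $s_2=0$ in \eqref{bound}, divide by $\delta>0$, and let $\delta\to0$. Since $e^{-\delta\bxi}\wedge\one=\delta\,\one\wedge\bxi+O(\delta^2)$, we obtain
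\[
P_N(\one,\bxi)\ge(\xi_N-\xi_{N-1})\prod_{l=1}^{N/2-1}f(\xi_{2l}-\xi_{2l-1})>0.
\]
It remains to use the identity $P_N(\b_1,\b_2)=-\Pf A\cdot\b_1^TA^{-1}\b_2$, which can be checked in a basis that splits $A$ into $2\times2$ blocks.

Let $N=2k+1$. Each $Z_i$ is positive by Theorem \ref{main}, applied to $N-1$ points, so $A$ has rank $N-1$. The definition of $P_N$ gives $P_N(\b)=\v\cdot\b$. Contracting the identity $\omega^{k+1}=0$ with $\eps_i$, we see that $P_N$ vanishes on the $i$-th row of $A$, so $A\v=0$. By antisymmetry, the range of $A$ is $\v^\perp$. The last assertions are the case $r=1$ of Theorem \ref{main}.
\end{proof}

\section{The inverse problem}\label{sec:inv}

In this section we find all the masses that make a given geodesic configuration central.

\subsection{Euclidean space}

We begin with the conjecture of Albouy and Moeckel.

\begin{theorem}\label{flat}
Let $p>0$, $N\ge2$, and $\xi_1<\dots<\xi_N$. The real masses with $m_1+\dots+m_N=1$ for which \eqref{ccflat} holds, with some $\lambda$ and $c$, form an affine line. More precisely:
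\begin{enumerate}
\item If $N$ is even, the configuration determines $\lambda$, which is positive. For each $c\in\R$ there is exactly one solution $\m$.
\item If $N$ is odd, the configuration determines $c$ whenever $\lambda\ne0$, namely $c=(\v\cdot\bxi)/(\v\cdot\one)$. For each $\lambda\in\R$ there is exactly one solution $\m$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{laplace}, Corollary \ref{rank} applies to $f(t)=t^{-p}$.

For even $N$, equations \eqref{ccflat} say that $\m=-\lambda A^{-1}(\bxi-c\one)$. Since $A^{-1}$ is antisymmetric, $\one^TA^{-1}\one=0$, and the total mass is $-\lambda\one^TA^{-1}\bxi$. It equals $1$ for exactly one value of $\lambda$, which is positive and does not depend on $c$. For this value, $\m$ is a nonconstant affine function of $c$.

For odd $N$, the equations are solvable if and only if $\lambda\,\v\cdot(\bxi-c\one)=0$. As $\v\cdot\one>0$, this determines $c$ for $\lambda\ne0$. For each $\lambda$ the solutions form a line parallel to $\v$, which meets the hyperplane $\one\cdot\m=1$ exactly once. The intersection point is an affine function of $\lambda$. It is nonconstant because $\bxi-c\one\ne0$.
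\end{proof}

\begin{remark}
For $\lambda\ne0$, the identity $\m^TA\m=0$ shows that $c$ is the centre of mass. So a collinear relative equilibrium, together with its total mass, determines all the individual masses. Corollary \ref{rank} also settles the equilibria of nonzero point charges on a line. They exist only for odd $N$. For odd $N$, every configuration is an equilibrium for a system of charges that is unique up to a factor, and these charges alternate in sign.
\end{remark}

\subsection{Hyperbolic spheres}

Let $\xi_1<\dots<\xi_N$ be the arclength coordinates of the bodies on a geodesic of $\H^3$. We place the configuration as in \eqref{param}, with $\theta_i=\xi_i-c$. Thus $c$ marks the point where the geodesic meets the axis $x=y=0$.

\begin{theorem}\label{hyp}
Let $N\ge2$ and $\lambda\ne0$, and take $f(t)=\sinh^{-2}t$.
\begin{enumerate}
\item If $N$ is even, then for each $c\in\R$ equations \eqref{cc} have exactly one real solution $\m$.
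\item If $N$ is odd, they are solvable for exactly one $c$, which is given by
\[
e^{4c}=\frac{\v\cdot e^{2\bxi}}{\v\cdot e^{-2\bxi}}.
\]
For this $c$ there is exactly one solution with any prescribed total mass.
\end{enumerate}
\end{theorem}

\begin{proof}
The matrix of \eqref{cc} is the one associated with $f$, which is of class $2$. So (1) follows from Corollary \ref{rank}. For odd $N$ the condition of solvability is
\[
0=2\sum_{i=1}^Nv_i\sinh2(\xi_i-c)=e^{-2c}\,\v\cdot e^{2\bxi}-e^{2c}\,\v\cdot e^{-2\bxi}.
\]
By Corollary \ref{rank}, with $s=\pm2$, both scalar products are positive. The solutions form a line parallel to $\v$, and $\v\cdot\one>0$.
\end{proof}

\subsection{Spheres}

The function $\sin^{-2}t$ is not monotone on $(0,\pi)$, so Theorem \ref{main} does not apply to it directly. Central projection removes this difficulty.

Consider a nonsingular configuration \eqref{param} in $\S^3$. The angles $\theta_i$ are distinct modulo $\pi$. After relabelling the bodies we can write
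\begin{equation}\label{reduce}
\theta_i=\vartheta_i+\pi n_i,\qquad\vartheta_1<\dots<\vartheta_N<\vartheta_1+\pi,\qquad\sigma_i=(-1)^{n_i},
\end{equation}
with integers $n_i$. The sign $\sigma_i$ tells whether the point of angle $\vartheta_i$ is the $i$-th body or its antipode. For odd $N$ put
\[
W_i=\Pf\left(\frac1{\sin^2(\vartheta_l-\vartheta_j)}\right)_{j<l,\ j,l\ne i}.
\]

\begin{theorem}\label{sph}
Let $N\ge2$ and consider a nonsingular configuration \eqref{param} in $\S^3$.
\begin{enumerate}
\item If $N$ is even, then $A$ is invertible. So for each $\lambda$ equations \eqref{cc} have exactly one real solution $\m$.
\item If $N$ is odd, then all $W_i$ are positive, and the kernel of $A$ is spanned by the vector with entries $(-1)^{i-1}\sigma_iW_i$. For $\lambda\ne0$, equations \eqref{cc} are solvable if and only if
\begin{equation}\label{solv}
\sum_{i=1}^N(-1)^{i-1}\sigma_iW_i\sin2\vartheta_i=0,
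\end{equation}
and the solutions then form a line.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $A_{ij}=\sigma_i\sigma_jB_{ij}$, where $B$ is antisymmetric and $B_{ij}=\sin^{-2}(\vartheta_j-\vartheta_i)$ for $i<j$. Choose $\vartheta_0$ such that $|\vartheta_i-\vartheta_0|<\pi/2$ for all $i$, and put $\xi_i=\tan(\vartheta_i-\vartheta_0)$. Then $\xi_1<\dots<\xi_N$ and
\[
B_{ij}=\frac{(1+\xi_i^2)(1+\xi_j^2)}{(\xi_j-\xi_i)^2},\qquad i<j.
\]
Each principal Pfaffian of $B$ is therefore a positive multiple of the corresponding Newtonian one, which is positive by Theorem \ref{main}. This proves (1).

For odd $N$ it shows that $W_i>0$ and that $B$ has rank $N-1$. As in Corollary \ref{rank}, the kernel of $B$ is spanned by the vector with entries $(-1)^{i-1}W_i$, which gives the kernel of $A$. The range of $A$ is the orthogonal complement of this kernel, and $\sin2\theta_i=\sin2\vartheta_i$.
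\end{proof}

\section{Special central configurations on great circles}\label{sec:special}

In this section the masses are positive. We determine all the equilibria that lie on a great circle.

\begin{definition}
A nonsingular configuration on a great circle is alternating if, going around the circle, we meet bodies and antipodes of bodies in turn.
\end{definition}

In the notation \eqref{reduce}, the $2N$ points $\pm\q_i$ carry, in cyclic order, the signs
\[
\sigma_1,\dots,\sigma_N,-\sigma_1,\dots,-\sigma_N.
\]
So the configuration is alternating if and only if $N$ is odd and $(-1)^i\sigma_i$ does not depend on $i$. For $N=3$ this means that the triangle formed by the bodies is acute.

\begin{theorem}\label{equil}
A nonsingular configuration of $N\ge2$ bodies on a great circle of $\S^3$ is a special central configuration for some positive masses if and only if it is alternating. In that case the masses are unique up to a common factor:
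\[
m_1:m_2:\dots:m_N=W_1:W_2:\dots:W_N.
\]
In particular, an even number of bodies is never in equilibrium on a great circle, whatever their masses.
\end{theorem}

\begin{proof}
After a rotation the configuration has the form \eqref{param}, and by Criterion \ref{crit} it is special if and only if $A\m=0$. For even $N$, Theorem \ref{sph} gives $\m=0$. For odd $N$ it gives $m_i=C(-1)^{i-1}\sigma_iW_i$, with $C\in\R$ and $W_i>0$. These numbers can all be positive exactly when $(-1)^i\sigma_i$ is constant.
\end{proof}

Let $\S^1_{xy}$ and $\S^1_{zw}$ be the unit circles of the $xy$-plane and the $zw$-plane. It was shown in \cite{DSZ} that the central configurations contained in $\S^1_{xy}\cup\S^1_{zw}$ are special, and that they generate relative equilibria with two arbitrary frequencies. We can now describe all of them.

\begin{corollary}
A nonsingular configuration in $\S^1_{xy}\cup\S^1_{zw}$, with bodies on both circles, is central if and only if the following holds on each circle: there are at least three bodies, they form an alternating configuration, their masses are those of Theorem \ref{equil}, and $\sum m_i\q_i=0$, the sum being taken over the bodies of that circle.
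\end{corollary}

\begin{proof}
The gradient of $I$ vanishes on both circles, so the configuration is central if and only if all forces cancel. Bodies on different circles are at distance $\pi/2$. Hence the force exerted on the $i$-th body by those on the other circle is $m_i\sum_jm_j\q_j$. It is orthogonal to the plane of the circle that carries $\q_i$, whereas the remaining forces lie in that plane. The two parts must vanish separately. The condition $\sum_jm_j\q_j=0$ excludes a circle with a single body, and Theorem \ref{equil} gives the rest.
\end{proof}

\section{Finiteness on the sphere}\label{sec:fin}

In this section we return to the direct problem. In $\H^3$ there are exactly $N!/2$ geodesic central configurations of each size, \cite{DSZ}. In $\S^3$ we obtain the following result, in which a set of masses is called \emph{thin} if it is semialgebraic and has dimension less than $N$.

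\begin{theorem}\label{finite}
Let $N\ge2$ and consider positive masses in $\S^3$.
\begin{enumerate}
\item For even $N$ there are no geodesic special central configurations. For odd $N$ and masses outside a thin set, there are finitely many classes of them.
\item For every $c>0$ and masses outside a thin set, which depends on $c$, there are finitely many classes of geodesic ordinary central configurations with $I=c$.
\item For masses outside a fixed thin set, the finiteness in {\rm(2)} holds for all but finitely many $c$.
\end{enumerate}
The finite numbers that occur are bounded in terms of $N$ alone.
\end{theorem}

\begin{proof}
In the coordinates $(\cos\theta_i,\sin\theta_i)$ all the sets below are semialgebraic. We use a consequence of Hardt's triviality theorem, \cite[Section 9.3]{BCR}. For a continuous semialgebraic map defined on a set of dimension at most $n$, the points with an infinite fibre form a semialgebraic set of dimension at most $n-1$, and the finite fibres have bounded cardinality.

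For (1), only odd $N$ remains to be considered. We may fix $\theta_1=0$. By Theorem \ref{sph}, the pairs $(\boldsymbol\theta,\m)$ with $A\m=0$ then form a set of dimension $(N-1)+1=N$. We apply the above fact to its projection on the masses.

For (2) and (3), let $\mathcal Y$ be the set of triples $(\boldsymbol\theta,\m,\lambda)$ that satisfy \eqref{cc}, with positive masses and $\lambda\ne0$. We claim that $\dim\mathcal Y\le N+1$. For even $N$ this holds because $\boldsymbol\theta$ and $\lambda$ determine $\m$.

For odd $N$, fix the ordering and the signs $\sigma_i$. The left side of \eqref{solv} is analytic on the connected set $\vartheta_1<\dots<\vartheta_N<\vartheta_1+\pi$. To see that it is not identically zero, fix $\vartheta_1,\vartheta_3,\dots,\vartheta_N$ with $\sin2\vartheta_N\ne0$, put $\vartheta_{2l}=\vartheta_{2l-1}+\delta$, and let $\delta\to0$. Then $\delta^{N-1}W_N\to1$, while $W_i=O(\delta^{-(N-3)})$ for $i<N$, because deleting the $i$-th body breaks one of the close pairs. So \eqref{solv} confines $\boldsymbol\theta$ to a set of dimension at most $N-1$. The variable $\lambda$ and the line of masses add two dimensions, and the claim follows.

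Consider the map $\mathcal Y\to\R^{N+1}$ given by $(\boldsymbol\theta,\m,\lambda)\mapsto(\m,I)$. The set $\mathcal B$ of pairs $(\m,c)$ with an infinite fibre has dimension at most $N$. Hence the masses $\m$ for which $\{c:(\m,c)\in\mathcal B\}$ is infinite form a thin set, which proves (3). Multiplying $\m$ and $\lambda$ by the same positive number preserves $\mathcal Y$, so $\mathcal B$ is a cone. Its section at any fixed $c>0$ therefore has dimension at most $N-1$, which proves (2).
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
For two bodies in $\S^3$, equations \eqref{cc} give
\[
m_1=-\lambda\sin2\theta_2/A_{12},\qquad m_2=\lambda\sin2\theta_1/A_{12}.
\]
We recover the condition $m_1\sin2\theta_1+m_2\sin2\theta_2=0$ of \cite{DSZ}. For $m_1=m_2=c$ there is a continuum of solutions with $I=c$, as shown there. So the exceptional sets in Theorem \ref{finite} cannot be omitted.
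\end{example}

\begin{example}
For $N=3$ we have $W_1=\sin^{-2}d_{23}$, $W_2=\sin^{-2}d_{13}$, and $W_3=\sin^{-2}d_{12}$, which are the masses of the acute triangles in \cite{DSZ}. A regular polygon with an odd number of vertices is alternating. Equal masses keep it in equilibrium by symmetry, and by Theorem \ref{equil} no other masses do, in agreement with \cite{YZ}.
\end{example}

\begin{example}
Let $N=5$, $\bxi=(-2,-1,0,1,2)^T$, and $f(t)=t^{-2}$. Then
\[
\v=\frac1{5184}\,(5436,\,-1476,\,5201,\,-1476,\,5436)^T.
\]
Place five bodies on a great circle at the angles $\theta_i=\arctan\xi_i$ for odd $i$ and $\theta_i=\pi+\arctan\xi_i$ for even $i$. By the proof of Theorem \ref{sph}, they are in equilibrium exactly when $m_i$ is proportional to $|v_i|/(1+\xi_i^2)$, that is, when
\[
m_1:m_2:m_3:m_4:m_5=5436:3690:26005:3690:5436.
\]
\end{example}

\section{Conclusions}\label{sec:con}

The force matrix of $N$ bodies on a geodesic always has the largest rank an antisymmetric matrix can have, whether the curvature is zero, negative, or positive. This completes the inverse problem begun by Moulton. It also gives an explicit description of the geodesic central configurations of the sphere, where no count in terms of orderings is available.

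Two questions remain. Theorem \ref{equil} assigns one ray of masses to every alternating configuration. We do not know whether this assignment is injective modulo rotations for each cyclic ordering. If it is, Theorem \ref{finite}(1) holds for all masses and takes a form close to Moulton's theorem. The second question concerns configurations that do not lie on a geodesic. There the equations for the masses are overdetermined, the present method does not apply, and the finiteness problem of \cite{DSZ} for arbitrary $N$ calls for other ideas.

\end{document}
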